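# Sharp asymptotics of KPP fronts in periodic patchy landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Lutscher and Zhang proved that a population in a periodic patchy landscape with interface conditions spreads to the position $ct+o(t)$. We prove convergence to a single pulsating front of minimal speed and expand its position through the orders $\log t$, $1$, $t^{-1/2}$ and $t^{-1}\log t$. All coefficients except the constant are explicit. We also find the exact order of the remainder for every initial datum with $\int_0^\infty xe^{\lambda x}u_0<\infty$, where $\lambda$ is the critical decay rate. The remainder is of order $1/t$ if and only if $\int_0^\infty x^3e^{\lambda x}u_0<\infty$. The results hold for bounded measurable periodic coefficients.

## 1. Introduction

### 1.1 Setting

We consider bounded nonnegative weak solutions of

$$u_t=Au+f(x,u),\qquad Au=\rho(x)^{-1}(a(x)u_x)_x,\qquad u(0,\cdot)=u_0,\qquad x\in\mathbb R. \tag{1}$$

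**(H1)** The functions $\rho$, $a$ and $f(\cdot,u)$ are measurable and $l$-periodic, $\rho$ and $a$ lie between positive constants, and $f(x,0)=0$. For bounded $u\ge0$, the derivative $f_u$ is bounded, and continuous in $u$ uniformly in $x$. With $r=f_u(\cdot,0)$ and some $\alpha\in(0,1]$, we have $|f_u(x,u)-r(x)|\le Cu^\alpha$ for $0\le u\le1$.

By Floquet theory [W], for each real $\mu$ there is a unique $k(\mu)$ such that

$$(A+r)(e^{-\mu x}\phi_\mu)=k(\mu)e^{-\mu x}\phi_\mu$$

has a positive periodic solution $\phi_\mu$. The function $k$ is continuous, $k\ge k(0)$, and $\mu^2\le C(1+|k(\mu)|)$. For $\mu>0$, both $k$ and a suitably normalized $\phi_\mu$ are analytic in $\mu$.

**(H2)** The function $f(x,u)/u$ is nonincreasing in $u>0$, and $k(0)>0$.

**(H3)** There is a positive periodic steady state $p$ that attracts, locally uniformly, every nonzero bounded nonnegative solution.

Set

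$$c=\min_{\mu>0}\frac{k(\mu)}\mu=\frac{k(\lambda)}\lambda=k'(\lambda),\qquad D=\tfrac12k''(\lambda).$$

Section 2 shows that $D>0$ and that the minimizer $\lambda$ is unique.

In the **patch model** of [HLZ], $u_t=d_iu_{xx}+f_i(u)$ on alternating patches of types $i=1,2$. At each interface $u$ is continuous and $u_x|_{\text{type 1}}=\sigma u_x|_{\text{type 2}}$. This is (1) with $a=1$ on type 1, $a=\sigma$ on type 2, and $\rho=a/d_i$.

The hypotheses of the spreading theorem [HLZ, Theorem 2.6] give (H2), and they give (H3) by [HLZ, Theorems 2.3–2.5]. We add only the Hölder condition on $f_i'$ at $0$. Some such condition is necessary, since for merely $C^1$ reactions even the logarithmic term can change [BH]. For (H3) in smooth media, see [BHR].

### 1.2 Previous results

*Patch model.* Hamel, Lutscher and Zhang [HLZ] proved that $c$ is the spreading speed and the minimal speed of pulsating fronts. I know of no finer result for this model.

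*Smooth periodic media.* For compactly supported data, Hamel, Nolen, Roquejoffre and Ryzhik [HNRR] located the front at $ct-\frac3{2\lambda}\log t+O(1)$. Roques [R] extended this to smooth variable diffusion. Lubetzky, Thornett and Zeitouni [LTZ] identified the asymptotic shift for Heaviside data and reactions coming from branching Brownian motion. I know of no result on vanishing corrections in general periodic media.

*Homogeneous media.* For $u_t=u_{xx}+u(1-u)$, with data equal to a step function outside a compact set, the position is

$$2t-\tfrac32\log t+x_\infty-\frac{3\sqrt\pi}{\sqrt t}+\tfrac98(5-6\log2)\frac{\log t}t+O(1/t).$$

The first three terms are due to Bramson [Bra]. The fourth was predicted by Ebert and van Saarloos [EvS] and proved by Nolen, Roquejoffre and Ryzhik [NRR]. The fifth was predicted by Berestycki, Brunet and Derrida [BBD] and proved by Graham [G], who also describes the order $1/t$ for such data.

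For more general data, the arguments of [BBD] suggest that the fourth and fifth terms are governed by the finiteness of $\int x^2e^xu_0$ and $\int x^3e^xu_0$ respectively; see the formulation in [Bru]. Related results for a linear model are proved in [BBHR].

### 1.3 The main theorem

A *pulsating front of speed $c$* is an entire solution $U$ of (1) with

$$U(t+l/c,x+l)=U(t,x),\qquad U_t>0,\qquad U(-\infty,\cdot)=0,\qquad U(+\infty,\cdot)=p.$$

**Theorem.** *Assume (H1)–(H3). There is a pulsating front $U$ of speed $c$ with the following property. Let $u_0\ge0$ be bounded and nonzero, with $\int_0^\infty xe^{\lambda x}u_0\,dx<\infty$, and put*

$$\varepsilon(t)=\frac1t+\int_0^\infty xe^{\lambda x}u_0(x)\min\Big(1,\frac{x^2}t\Big)dx .$$

*Then there is $x_\infty\in\mathbb R$ such that, with*

$$X(t)=ct-\frac3{2\lambda}\log t+x_\infty-\frac{3\sqrt\pi}{\lambda^2\sqrt{Dt}}+\frac9{8\lambda^3D}\Big(5-6\log2+\frac{\lambda k'''(\lambda)}{3k''(\lambda)}\Big)\frac{\log t}t \tag{2}$$

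*and $\Delta(t,x)=u(t,x)-U(X(t)/c,x)$, the following statements hold for large $t$.*

**(i)** *For all $x\in\mathbb R$,*

$$|\Delta(t,x)|\le C\varepsilon(t)\,\big(1+(x-X(t))_+\big)^3e^{-\lambda(x-X(t))}.$$

**(ii)** *We have $\sup_{x\ge0}|\Delta(t,x)|\to0$. This supremum is at most $C\varepsilon(t)$ if*

$$f_u(x,p)<f(x,p)/p\quad\text{on a set of positive measure.}\tag{S}$$

**(iii)** *If $\int_0^\infty x^3e^{\lambda x}u_0<\infty$, then $\varepsilon(t)\asymp1/t$, and no other shift gives a better rate:*

$$\inf_{\tau\in\mathbb R}\ \sup_{x\ge0}|u(t,x)-U(\tau,x)|\ge\frac1{Ct}.$$

**(iv)** *If $\int_0^\infty x^3e^{\lambda x}u_0=\infty$, then $t\varepsilon(t)\to\infty$, and the solution lags behind (2). For every $Z>0$,*

$$\Delta(t,x)\le-\varepsilon(t)/C_Z\qquad\text{for }|x-X(t)|\le Z,\ t\ge t_Z.$$

Condition (S) says that $p$ is linearly stable, and it holds for logistic reactions. Under (S), the theorem gives

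$$\sup_{x\ge0}|\Delta(t,x)|\asymp\varepsilon(t).$$

By dominated convergence, $\varepsilon(t)\to0$, and $\varepsilon(t)=o(t^{-1/2})$ if $\int_0^\infty x^2e^{\lambda x}u_0<\infty$.

For example, suppose $u_0\asymp x^{-\theta}e^{-\lambda x}$ at $+\infty$. Then $\varepsilon(t)$ has order $t^{1-\theta/2}$ for $2<\theta<4$, order $t^{-1}\log t$ for $\theta=4$, and order $t^{-1}$ for $\theta>4$. So the $t^{-1/2}$ term of (2) is valid exactly when $\theta>3$, and the last term exactly when $\theta>4$. These are the thresholds predicted by [BBD].

To my knowledge, for the patch model everything beyond the term $ct$ is new. The last two terms of (2) and the rates are new for smooth periodic media. The two-sided dependence on $u_0$ is new even for the homogeneous equation.

**Method.** Harmonic coordinates, a standard tool in homogenization, remove the interfaces and give an equation in nondivergence form. The invariant density and approximate adjoint solutions are used in the spirit of [HNRR]. The outer expansion follows [EvS, NRR, G], with periodic correctors and dispersive terms added. The error is then controlled by an $L^1$ duality argument, which yields the sharp dependence on $u_0$.

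Constants $C$ and $c_1,c_2>0$ may depend on the equation and on $u_0$. We write $\langle\cdot\rangle$ for the mean over a period. We fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. We often use that $\varepsilon(t)$ is nonincreasing and $t\varepsilon(t)$ is nondecreasing.

## 2. Harmonic coordinates

Put $N(x,u)=r(x)u-f(x,u)$ for $u\ge0$, $N=0$ for $u\le0$, and $g=N/u$. Then $g$ is nonnegative and nondecreasing in $u$, and $0\le N_u\le C|u|^\alpha$ for bounded $u$. We usually omit the argument $x$.

Let $h=e^{-\lambda x}\phi_\lambda$, $E=e^{\lambda ct}h$ and $v=u/E$. Then

$$\mathcal Pv+N(Ev)/E=0,\qquad \mathcal P=\partial_t-L,\qquad Lv=(\rho h^2)^{-1}(ah^2v_x)_x. \tag{3}$$

The function $e^{\theta x}\phi_{\lambda-\theta}/\phi_\lambda$ is an eigenfunction of $L$ with eigenvalue $k(\lambda-\theta)-k(\lambda)$. Let $y(x)$ be its $\theta$-derivative at $\theta=0$. Then $y-x$ is periodic and $Ly=-c$. Integration gives $ah^2y'=c\int_x^\infty\rho h^2$, so $y'$ lies between positive constants.

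From now on we use $y$ as the space variable. Then

$$L=b(y)\partial_y^2-c\,\partial_y,\qquad b=a\,(y')^2/\rho,$$

where $b$ is periodic and lies between positive constants. Also, $E$ equals $e^{-\lambda(y-ct)}$ times a positive periodic function of $y$.

**The adjoint.** Let $P$ and $P_*$ be the periodic solutions of

$$P'+cP/b=c,\qquad P_*'+cP_*/P=cm,\qquad\text{where } m=P/b.$$

Both are positive and Lipschitz, and $\langle m\rangle=\langle P_*/P\rangle=1$. The operator $L$ and its adjoint in $L^2(m\,dy)$ are

$$Lv=m^{-1}\big((Pv_y)_y-cv_y\big),\qquad L^*v=m^{-1}\big((Pv_y)_y+cv_y\big).$$

For bounded periodic $G$, each of the equations $L\psi=G$ and $L^*\psi=G$ has a periodic $W^{2,\infty}$ solution if and only if $\langle mG\rangle=0$.

Let $y_*$ be a primitive of $P_*/P$, and put $b_*=b\,(y_*')^2$. Then $y_*-y$ is periodic and $L^*y_*=c$.

**Correctors.** Write

$$e^{\theta x}\frac{\phi_{\lambda-\theta}}{\phi_\lambda}=e^{\theta y}\sum_{j\ge0}\theta^j\psi_j(y),\qquad k(\lambda-\theta)-k(\lambda)+c\theta=\sum_{j\ge2}\omega_j\theta^j.$$

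Here $\psi_0=1$, $\psi_1=0$, $\omega_2=D$ and $\omega_3=-k'''(\lambda)/6$. The $\psi_j$ are periodic and belong to $W^{2,\infty}$. The eigenvalue equation gives

$$L\psi_j+2b\psi_{j-1}'+b\psi_{j-2}=\sum_{i=2}^j\omega_i\psi_{j-i}\qquad(j\ge2). \tag{4}$$

The case $j=2$ gives $D=\langle mb\rangle>0$. This computation applies at every positive critical point of $k(\mu)/\mu$. All such points are therefore strict local minima, so $\lambda$ is unique.

Averaging $(P_*^2)'$, $(PP_*)'$ and $(P^2)'$ gives

$$\langle mb_*\rangle=\langle P_*^2/P\rangle=\langle mP_*\rangle=\langle mP\rangle=\langle P\rangle=D.$$

Hence there is a periodic $\chi\in W^{2,\infty}$ with $L^*\chi=D-b_*$.

**Standard tools.** We use the following facts; see [A, KS, Li].

**(T1)** In the variable $\int m\,dy$, the operator $\mathcal P$ is uniformly parabolic in divergence form with bounded coefficients. So the comparison and strong maximum principles, local boundedness and the weak Harnack inequality hold. The kernel of $e^{tL}$ has two-sided Gaussian bounds on bounded time intervals.

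**(T2)** The coefficients do not depend on $t$. The energy estimate obtained by testing with $v_t$ therefore bounds $\|v_t\|_{L^2}$ on a unit cylinder by $C(\sup|v|+\sup|\mathcal Pv|)$ on a larger one. In particular, our solutions have $v_t,v_{yy}\in L^2_{\rm loc}$.

**(T3)** In the variables $(t,\xi)$ with $\xi=y-ct$, we have $\mathcal P=\partial_t-b\,\partial_\xi^2$. The Krylov–Safonov estimate thus holds at all scales. There is $\alpha_0>0$ such that, for backward parabolic cylinders in these variables with the same top centre and radii $\Lambda'\le\Lambda$,

$$\operatorname{osc}_{\Lambda'}v\le C(\Lambda'/\Lambda)^{\alpha_0}\big(\operatorname{osc}_\Lambda v+\Lambda^2\sup\nolimits_\Lambda|\mathcal Pv|\big).$$

**(T4)** The semigroups of $L$ and $L^*$ contract $L^1(m\,dy)$ and satisfy $\frac d{dt}\int mv^2=-2\int Pv_y^2$. Nash's inequality gives $\|e^{tL}\|_{L^1\to L^\infty}\le Ct^{-1/2}$ for all $t>0$.

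## 3. The critical front

**Lemma 1.** *There is a pulsating front $U$ of speed $c$ with $U_t$ bounded and continuous. After multiplying all $\phi_\mu$ by one constant, there is $\delta\in(0,\alpha\lambda/2)$ such that, for $\xi=y-ct\ge0$,*

$$U=E\big(\xi+O(e^{-\delta\xi})\big),\qquad U_t=cE\big(\lambda\xi-1+O(e^{-\delta\xi})\big). \tag{5}$$

*Proof.* Fix $0<\delta<\min(1,\alpha\lambda/2)$. Let $\underline U=\kappa E(\xi-1+e^{-\delta\xi})$ for $\xi\ge0$, and $\underline U=0$ for $\xi\le0$. For $\xi>0$,

$$\mathcal P(\underline U/E)=-\kappa b\delta^2e^{-\delta\xi},\qquad N(\underline U)/E\le C(\kappa\xi)^{1+\alpha}e^{-\alpha\lambda\xi}.$$

The corner at $\xi=0$ is convex, so $\underline U$ is a subsolution for small $\kappa>0$.

Let $\overline U=p$ for $\xi\le0$, and $\overline U=\min(p,E(\kappa\xi+K))$ for $\xi\ge0$. For large $K$, this function equals $p$ on $\xi\le1$, is a supersolution, and is nondecreasing in $t$. For small $\kappa$ we have $\underline U\le\overline U$.

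As $s\to-\infty$, the solutions starting from $\overline U(s,\cdot)$ at time $s$ decrease to an entire solution $U$ with $\underline U\le U\le\overline U$. It inherits the pulsating relation and the monotonicity in $t$. By (H3), $U(+\infty,\cdot)=p$.

The derivative $U_t$ solves the linearized equation. By (T1) and (T2) it is continuous, and

$$0<U_t\le C\min\big(1,(1+\xi_+)e^{-\lambda\xi}\big). \tag{6}$$

On $\xi\ge0$, the function $V=U/E-\kappa\xi$ is bounded and is $l/c$-periodic in $t$ at fixed $\xi$. It satisfies $|\mathcal PV|\le Ce^{-\delta\xi}$. Let $\mathcal O(\xi_0)$ be its oscillation on $\{\xi\ge\xi_0\}$.

Apply the strong maximum principle to the time-periodic subsolutions $\pm V+C'e^{-\delta\xi}-\epsilon\xi$, and let $\epsilon\to0$. This gives

$$\mathcal O(\xi_0)\le\operatorname{osc}_{\{\xi=\xi_0\}}V+Ce^{-\delta\xi_0}.$$

Use this at $\xi_0+\Lambda$, and estimate the oscillation over one time period by (T3). For a fixed large $\Lambda$ we get

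$$\mathcal O(\xi_0+\Lambda)\le\tfrac12\mathcal O(\xi_0)+Ce^{-\delta\xi_0}.$$

Hence $V$ converges exponentially to a constant as $\xi\to\infty$. A time shift of $U$ makes this constant zero, and rescaling the $\phi_\mu$ makes the coefficient of $\xi$ equal to $1$. After decreasing $\delta$, this proves the first part of (5).

Now let $V=U/E-\xi$. By (6), both $\mathcal PV=-N(U)/E$ and its $t$-derivative at fixed $y$ are $O(e^{-\delta\xi})$. By (T2) and local boundedness, $V_t=O(e^{-\delta\xi})$. This gives the second part of (5). ∎

By the pulsating relation, $U-p\to0$ uniformly as $\xi\to-\infty$.

## 4. An approximate solution

Until the end of Section 6, the constant $x_\infty$ in (2) is arbitrary. Put

$$z=y-X(t),\qquad z_*=y_*-X(t),\qquad\gamma=c-\dot X,\qquad\beta=e^{\lambda(X-ct)}\asymp t^{-3/2}.$$

Then $z_*-z$ is bounded, and $E(X/c,y)=\beta E(t,y)\asymp e^{-\lambda z}$. We work with $t\ge t_0$, where $t_0$ is large, so that $0\le\gamma\le C/t\le\min(1,c/2)$. With $\mathcal Q=\partial_t+L^*$, every smooth $G$ satisfies

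$$\mathcal P[G(t,z)]=G_t+\gamma G_z-bG_{zz},\qquad \mathcal Q[G(t,z_*)]=G_t+\gamma G_z+b_*G_{zz}. \tag{7}$$

Let $\nu=1/(\lambda\sqrt D)$ and $\kappa_j=\omega_jD^{-j/2}$. Formula (2) gives

$$\lambda t\gamma=\tfrac32+\gamma_1t^{-1/2}+\gamma_2\frac{\log t-1}t,$$

where

$$\gamma_1=-\tfrac32\sqrt\pi\,\nu,\qquad\gamma_2=\tfrac98\nu\big((5-6\log2)\nu-\kappa_3\big). \tag{8}$$

### 4.1 The outer profiles

Let $\mathcal G$ be the class of smooth functions on $[0,\infty)$ whose derivatives of each order $j\ge0$ are bounded by a polynomial times $e^{-\eta^2/4}$. Define

$$\mathcal M=-\partial_\eta^2-\tfrac\eta2\partial_\eta-1,\qquad\mathcal K=\gamma_1-\tfrac32\nu\partial_\eta+\kappa_3\partial_\eta^3,$$

$$H_0=\eta e^{-\eta^2/4},\qquad H_2=-\gamma_2\big(H_0+\tfrac23H_0''\big)=-\tfrac{\gamma_2}6\eta^3e^{-\eta^2/4}.$$

Then $\mathcal MH_0^{(j)}=\frac j2H_0^{(j)}$ and $(\mathcal M-1)H_2=\gamma_2H_0$. The next lemma is where the values (8) are needed.

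**Lemma 2.** *There are $H_1,H_3\in\mathcal G$ with $H_1(0)=H_1'(0)=H_3(0)=0$ such that*

$$(\mathcal M-\tfrac12)H_1=\mathcal KH_0,$$

$$(\mathcal M-1)H_3=F_3:=-H_2-\gamma_2H_0+\mathcal KH_1-\nu\gamma_1H_0'+\kappa_4H_0''''.$$

*Proof.* Write $(F,G)=\int_0^\infty FG$. For $\eta>0$ consider the Hermite functions

$$Q_s(\eta)=\pi^{-1/2}\int_{\mathbb R}(\eta+2i\tau)^se^{-\tau^2}d\tau.$$

They are real and satisfy $Q_s'=sQ_{s-1}$ and $-Q_s''+\frac\eta2Q_s'=\frac s2Q_s$. In particular, $Q_2=\eta^2-2$ and $Q_3=\eta^3-6\eta$. For $1<s<4$ they are $C^1$ up to $0$, grow polynomially uniformly in $s$, and

$$Q_s(0)=\frac{2^s\sqrt\pi}{\Gamma(\frac{1-s}2)},\qquad Q_s'(0)=\frac{s2^{s-1}\sqrt\pi}{\Gamma(1-\frac s2)}.$$

For these $s$, and for $s=0$, integration by parts gives

$$\big(Q_s,(\mathcal M-\tfrac{s-1}2)G\big)=Q_s(0)G'(0)-Q_s'(0)G(0),\qquad G\in\mathcal G. \tag{9}$$

Let $s\in\{2,3\}$ and $F\in\mathcal G$. The equation $(\mathcal M-\frac{s-1}2)G=F$ has a solution in $\mathcal G$. Indeed, for large $\eta$ take

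$$G=Q_se^{-\eta^2/4}J,\qquad J'=Q_s^{-2}e^{\eta^2/4}\int_\eta^\infty Q_sF,$$

and continue $G$ to $[0,\infty)$ by the ODE.

For $s=2$, adding a multiple of the homogeneous solution $Q_2e^{-\eta^2/4}$ makes $G(0)=0$. Then (9) gives $G'(0)=0$ provided $(Q_2,F)=0$. For $s=3$, (9) gives $G(0)=0$ provided $(Q_3,F)=0$. It remains to check these two conditions.

Taking $G=H_0,H_0',H_0'''$ in (9) gives

$$(Q_s,H_0)=\frac{2Q_s(0)}{1-s},\qquad(Q_s,H_0')=\frac{2Q_s'(0)}{s-2},\qquad(Q_s,H_0''')=\frac{3Q_s'(0)}{4-s},$$

with the case $s=2$ understood by continuity. Therefore

$$\Xi(s):=(Q_s,\mathcal KH_0)=2^s\sqrt\pi\left[\frac{\gamma_1}{\Gamma(\frac{3-s}2)}+\frac{3s}{4\Gamma(2-\frac s2)}\Big(\nu-\kappa_3\frac{s-2}{4-s}\Big)\right].$$

By (8), $\Xi(2)=0$, so $H_1$ exists.

Next, (9) with $G=H_1$ gives $\frac{s-2}2(Q_s,H_1)=(Q_s,\mathcal KH_0)$. We use this for $s=0$, for $s=3$, and as $s\to2$. Since $(1,\mathcal KH_0)=2\gamma_1$ and $\frac{\Gamma'}\Gamma(1)-\frac{\Gamma'}\Gamma(\frac12)=2\log2$, we obtain

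$$(1,H_1)=-2\gamma_1,\qquad(Q_3,H_1)=2\Xi(3)=36(\nu-\kappa_3),$$

$$(Q_2,H_1)=2\Xi'(2)=6\sqrt\pi\big((1+2\log2)\nu-\kappa_3\big).$$

Integration by parts gives

$$(Q_3,\mathcal KH_1)=\gamma_1(Q_3,H_1)+\tfrac92\nu(Q_2,H_1)-6\kappa_3(1,H_1).$$

Also $(Q_3,H_0)=(Q_3,H_0'''')=0$, $(Q_3,H_0')=-12$ and $(Q_3,H_2)=-8\sqrt\pi\gamma_2$. Hence

$$\begin{aligned}(Q_3,F_3)&=8\sqrt\pi\gamma_2+\gamma_1(48\nu-24\kappa_3)+27\sqrt\pi\,\nu\big((1+2\log2)\nu-\kappa_3\big)\\&=\sqrt\pi\,\big[8\gamma_2-(45-54\log2)\nu^2+9\nu\kappa_3\big].\end{aligned}$$

This vanishes by (8). ∎

### 4.2 The residual

For $z\ge0$ and $\eta=z/\sqrt{Dt}$, set

$$H(t,z)=\sqrt{Dt}\;\mathsf h(t,\eta),\qquad\mathsf h=H_0+t^{-1/2}H_1+t^{-1}(H_2\log t+H_3).$$

Define the operators

$$\mathcal B=\sum_{j=0}^4\psi_j(y)\partial_z^j,\qquad\mathcal H=\partial_t+\gamma(\partial_z-\lambda)-\sum_{j=2}^4\omega_j\partial_z^j.$$

By (4), (7) and $\dot\beta=-\lambda\gamma\beta$,

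$$\beta^{-1}\mathcal P(\beta\mathcal BH)=\mathcal B\mathcal HH+O\Big(\sum_{j=5}^8|\partial_z^jH|\Big).$$

Moreover,

$$\frac{t\,\mathcal HH}{\sqrt{Dt}}=t\mathsf h_t+\mathcal M\mathsf h-(\lambda t\gamma-\tfrac32)\mathsf h+t^{-1/2}\big(\nu\lambda t\gamma\,\mathsf h'-\kappa_3\mathsf h'''\big)-t^{-1}\kappa_4\mathsf h''''.$$

The terms of orders $1$, $t^{-1/2}$, $t^{-1}\log t$ and $t^{-1}$ vanish, by the equations for $H_0$, $H_1$, $H_2$ and $H_3$ respectively. What remains is a finite combination of elements of $\mathcal G$ with coefficients $O(t^{-3/2}\log t)$. Thus

$$|\mathcal P(\beta\mathcal BH)|\le Ct^{-7/2}(\log t)\,e^{-z/\sqrt t}\qquad(z\ge0). \tag{10}$$

Let $Y=\mathcal BH-z$. By Taylor's formula, the conditions on the $H_i$ at $0$, and $\psi_1=0$, we have for $z\ge0$

$$|Y|+|Y_y|\le\frac{C(1+z)^3}t,\qquad\Big|Y+\frac{z^3}{4Dt}\Big|\le\frac{C(1+z)^2}t+\frac{C(1+z)^5\log t}{t^2}. \tag{11}$$

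Define

$$u^{\rm app}=U(X/c,y)+\beta E\,\zeta(z)Y,\qquad v^{\rm app}=u^{\rm app}/E,\qquad\mathcal R=\mathcal Pv^{\rm app}+N(u^{\rm app})/E.$$

With $U$ and $U_t$ evaluated at $(X/c,y)$, a direct computation gives

$$\begin{aligned}\mathcal R={}&-\gamma\Big[\frac{U_t}{cE}+\beta\zeta(1-\lambda z)\Big]+\beta\big[(\gamma\zeta'-b\zeta'')Y-2b\zeta'Y_y\big]\\&+\frac{N(u^{\rm app})-N(U)}E+\zeta\,\mathcal P(\beta\mathcal BH).\end{aligned}$$

The first three terms are $O(t^{-5/2}e^{-\delta|z|})$, by Lemma 1, (11) and $N_u\le C|u|^\alpha$. Together with (10), this gives

$$|\mathcal R|\le Ct^{-5/2}e^{-\delta|z|}+Ct^{-13/4}e^{-|z|/\sqrt t}. \tag{12}$$

In particular,

$$\int|\mathcal R|\,dy\le Ct^{-5/2},\qquad\int|\mathcal R|(1+|z|)^jdy\le C_jt^{j/2-11/4}\quad(j\ge1). \tag{13}$$

The construction also gives

$$v^{\rm app}=\beta\big(z_+e^{-z^2/4Dt}+O(e^{-|z|/\sqrt t})\big). \tag{14}$$

## 5. Basic estimates for the error

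The error $w=v-v^{\rm app}$ satisfies

$$(\mathcal P+q)w=-\mathcal R,\qquad q=\int_0^1N_u\big(\theta u+(1-\theta)u^{\rm app}\big)d\theta\ge0.$$

By Kato's inequality, $(\mathcal P+q)|w|\le|\mathcal R|$. Since $u$ and $u^{\rm app}$ are bounded,

$$|w|\le Ct^{-3/2}e^{\lambda z}. \tag{15}$$

For $T\ge1$ let

$$\Omega_T(y)=(1+y_+)\min\big(1,(1+y_+)^2/T\big).$$

The datum $v_0=u_0/h$ satisfies $\int(1+|y|)v_0<\infty$ and $\int v_0\Omega_T\asymp\varepsilon(T)$. We have $0\le v(t)\le e^{tL}v_0$ and $\Omega_T(y+y')\le(1+|y'|)^3\Omega_T(y)$. So the Gaussian upper bound and (14) give, for each fixed $S\ge t_0$,

$$\int|w(S)|\,\Omega_T\,dy\le C_S\,\varepsilon(T)\qquad(T\ge1). \tag{16}$$

In the same way, $w$ is bounded and $(1+|y|)w$ is integrable, locally uniformly in $t\ge t_0$. A cutoff argument therefore justifies the following for the test functions $\Psi$ used below, all of which grow at most linearly:

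$$\frac d{dt}\int mw\Psi=\int mw(\mathcal Q-q)\Psi-\int m\mathcal R\Psi, \tag{17}$$

$$\frac d{dt}\int m|w|\Psi\le\int m|w|\,\mathcal Q\Psi+\int m|\mathcal R|\Psi\qquad(\Psi\ge0). \tag{18}$$

The next lemma shows that the potential $q$ acts like a Dirichlet condition at $z=0$.

**Lemma 3.** *(a) There is a bounded function $\Pi\ge1$ with $(\mathcal P+q)\Pi\ge e^{-\delta z_+}$ for $t\ge t_0$.*

*(b) Let $T\ge2t_0$ and $A_1,A_2\ge0$. Suppose that $\tilde w$ is bounded and that, on $\{T/2\le t\le T,\ z\le\sqrt{DT}\}$,*

$$\tilde w\le A_2,\qquad(\mathcal P+q)\tilde w\le A_1e^{-\delta z_+}+A_2/T.$$

*Then $\tilde w(T,y)\le CA_1+CA_2T^{-1/2}(1+z_+)$ for $z\le\sqrt{DT}$.*

*Proof.* (a) For $z\le0$ we have $u^{\rm app}=U$, and the monotonicity of $g$ gives $q\ge g(U)$. Also $g(p)\not\equiv0$, since otherwise $k(0)=0$. Choose $\theta<1$ such that $g_1=g(\theta p)$ has $\bar g=\langle mg_1\rangle>0$. Choose $Z>0$ such that $q\ge g_1$ for $z\le-Z$.

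Let $\vartheta$ be a periodic solution of $-L\vartheta=1-g_1/\bar g$, and let $\zeta_-=\zeta(-z-Z)$. Then

$$\mathcal P(\zeta_-\vartheta)\ge\zeta_-(1-g_1/\bar g)-C\,\mathbf 1_{[-Z-1,-Z]}(z).$$

Let $j(z)=-K_0e^{-\delta z}$ for $z\ge-Z-1$. Extend $j$ to a nondecreasing $C^2$ function that is constant near $-\infty$ and satisfies $j''\le1/(2\sup b)$. By (7), $\mathcal P[j(z)]\ge-bj''$. For large $K_0$ it follows that

$$\mathcal P(j+\zeta_-\vartheta)+\zeta_-g_1/\bar g\ge\tfrac12e^{-\delta z_+}.$$

Take $\Pi=2(K_1+j+\zeta_-\vartheta)$, with $K_1$ so large that the bracket is at least $\max(1,1/\bar g)$.

(b) Let $G=\zeta(z)(1-e^{-z/\sqrt{DT}})$. By (7), $\mathcal PG\ge c_1/T$ for $1\le z\le\sqrt{DT}$, and $\mathcal PG\ge-CT^{-1/2}$ for $z\le1$. Choose $K$ large and then $K'$ large. The function

$$\bar w=A_1\Pi+A_2\big[2(T-t)/T+KG+K'T^{-1/2}\Pi\big]$$

satisfies $(\mathcal P+q)\bar w\ge A_1e^{-\delta z_+}+A_2/T$ in the region, and $\bar w\ge A_2$ on its parabolic boundary. Hence $\tilde w\le\bar w$. ∎

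From now on, $\eta$ denotes $z/\sqrt t$ unless stated otherwise. Define the rescaled error and its size by

$$W(t,\eta)=t\,w(t,X(t)+\eta\sqrt t),\qquad n(t)=\frac1t+\sqrt t\int m|w|\,dy=\frac1t+\int m|W|\,d\eta.$$

In integrals over $\eta$, the weight $m$ is evaluated at $X(t)+\eta\sqrt t$.

**Lemma 4.** *The following hold, with $t\ge4t_0$ in (b)–(e).*

*(a) $n(t)\le Cn(s)$ whenever $t_0\le s\le t\le4s$.*

*(b) $|w(t,y)|\le Ct^{-3/2}n(t/4)\min(1+z_+,\sqrt t)$.*

*(c) For $\eta_1>0$ and $t\ge t(\eta_1)$, we have $\int_{\eta\le\eta_1}m|W|\,d\eta\le C\eta_1n(t/4)+1/t$.*

*(d) $n(t)\le C$ and $q\le Ce^{-2\delta z_+}$.*

*(e) For $0<\eta_1<\eta_2$ and large $t$, we have $\|W(t,\cdot)\|_{C^{\alpha_0}[\eta_1,\eta_2]}\le C_{\eta_1,\eta_2}\,n(t/4)$.*

*Proof.* (a) Use (18) with $\Psi=1$, and (13).

(b) Duhamel's inequality for $|w|$ on $[t/2,t]$, together with (T4) and (13), gives $\|w(t)\|_\infty\le Cn(t/2)/t$ for $t\ge2t_0$. Now use (a), and apply Lemma 3(b) to $|w|$ with $A_1=CT^{-5/2}$ and $A_2=Cn(T/4)/T$.

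(c) Use (b) on $|\eta|\le\eta_1$, and (15) on $\eta\le-\eta_1$.

(d) Let $J(t)=\int m|w|\,z_*\zeta(z_*)\,dy$. By (7),

$$\mathcal Q[z_*\zeta(z_*)]\le C/t+C\,\mathbf 1_{[0,1]}(z_*).$$

So (18), (13), (a) and (b) give $J'\le Ct^{-3/2}n(t/4)+Ct^{-9/4}$. By (c) with a small fixed $\eta_1$, for large $t$,

$$n(t)\le\tfrac12n(t/4)+C+CJ(t).$$

Thus $\bar n(t)=\sup_{[t_0,t]}n$ satisfies $\bar n(t)\le C+C\int_{t_0}^ts^{-3/2}\bar n(s)\,ds$. By Gronwall's lemma, $\bar n$ is bounded.

Then (b), (5) and (11) give $u+|u^{\rm app}|\le C(1+z)^3e^{-\lambda z}$ for $z\ge0$. Since $2\delta<\alpha\lambda$, the bound on $q$ follows.

(e) On $[T/2,T]$, the quantity $X(t)-ct$ varies by $O(1)$. For these $t$, for $z\ge\eta_1\sqrt T/4$ and for large $T$, parts (b), (d) and (12) give

$$|w|+T|\mathcal Pw|\le Cn(T/4)/T,$$

where we used the sup bound from the proof of (b). Apply (T3) on cylinders of radius comparable to $\sqrt T$. ∎

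## 6. The choice of $x_\infty$

Given a smooth $F(t,z)$, put $G=\zeta F$ and define the test function

$$\widehat F(t,y)=G(t,z_*)+\chi(y)G_{zz}(t,z_*).$$

By (7) and $L^*\chi=D-b_*$,

$$\mathcal Q\widehat F=G_t+DG_{zz}+\gamma G_z+\chi\big(G_{tzz}+\gamma G_{zzz}+b_*G_{zzzz}\big)+2b\chi'y_*'G_{zzz}. \tag{19}$$

Take $F=z$, and let $M(t)=\int mw\hat z\,dy$. By (17), (19), (13) and Lemma 4,

$$|M'(t)|\le Ct^{-3/2}n(t/4)+Ct^{-9/4}. \tag{20}$$

In particular, $M(\infty)$ exists.

**Lemma 5.** *There is a value of $x_\infty$ for which $M(\infty)=0$.*

*Proof.* By (14) and $\langle m\rangle=1$,

$$\int mv^{\rm app}\hat z\,dy\to2\sqrt\pi D^{3/2}e^{\lambda x_\infty}.$$

We have $\hat z-(y-ct)_+=O(\log t)$. Also $\int mv\,dy=O(t^{-1/2})$, by (14) and Lemma 4(d). Therefore

$$\mathcal A=\lim_{t\to\infty}\int mv\,(y-ct)_+\,dy$$

exists, and $M(\infty)=\mathcal A-2\sqrt\pi D^{3/2}e^{\lambda x_\infty}$. Since $\mathcal A$ does not depend on $x_\infty$, it suffices to prove $\mathcal A>0$.

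In this proof, let $\xi=y_*-ct-t^{1/4}$ and $\eta=\xi/\sqrt t$. Put $\Psi=0$ for $\xi\le0$. For $\xi\ge0$, put

$$\Psi=\xi-KG,\qquad G(t,\xi)=t^{1/4}(2\eta+1-e^{-\eta}).$$

We have

$$G_t\le-\tfrac14\eta t^{-3/4},\qquad G_{\xi\xi}=-t^{-3/4}e^{-\eta},\qquad0\le G_\xi\le3t^{-1/4}.$$

For a large fixed $K$, it follows that on $\xi>0$

$$\mathcal Q\Psi\ge t^{-3/4}\big(K(\tfrac\eta4+b_*e^{-\eta})-\tfrac14\big)\ge t^{-3/4}\eta=t^{-5/4}\xi.$$

For large $t$, we have $\xi_+/2\le\Psi\le\xi_+$, and the corner at $\xi=0$ is convex.

By (T4), $v$ is bounded for $t\ge1$. Hence $g(u)\le Ce^{-\alpha\lambda t^{1/4}}$ on $\xi\ge0$, and so $(\mathcal Q-g(u))\Psi\ge0$ for large $t$. Since $(\mathcal P+g(u))v=0$, the positive quantity $\int mv\Psi\,dy$ is eventually nondecreasing. As $\Psi\le(y-ct)_+$ for large $t$, we conclude that $\mathcal A>0$. ∎

We fix this value of $x_\infty$ from now on.

## 7. Decay of the error and proof of (i)

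**Proposition 6.** *We have $n(t)\le C\varepsilon(t)$.*

*Proof.* For $\varepsilon_0>0$, let $\tilde\varepsilon=\varepsilon+\varepsilon_0$. This function is nonincreasing, and $t\tilde\varepsilon(t)$ is nondecreasing. By Lemma 4(d),

$$B=\max\Big(1,\sup_{t\ge t_0}\frac{n(t)}{\tilde\varepsilon(t)}\Big)<\infty.$$

It suffices to bound $B$ independently of $\varepsilon_0$. No constant below depends on $\varepsilon_0$.

**Step 1: tails.** We claim that, for $\Lambda^2\ge t\ge t_0$,

$$\int_{z_*>\Lambda}m|w(t)|\,dy\le C\,\frac{\tilde\varepsilon(\Lambda^2)}\Lambda\Big(1+\frac{Bt^{3/2}}{\Lambda^3}\Big). \tag{21}$$

Let $\Theta(z)=z_+^6/(\Lambda^6+z_+^6)$, and let $I(s)=\int m|w(s)|\Theta(z_*)\,dy$ for $t_0\le s\le t$. We have $|z\Theta'|+|z^2\Theta''|\le C\Theta$. Distinguishing the cases $z^2\ge\sqrt{st}$ and $z^2\le\sqrt{st}$, we also have

$$z^{-2}\Theta\le(st)^{-1/2}\Theta+st\Lambda^{-6}.$$

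By (7), (18) and (13),

$$I'(s)\le C\big(s^{-2}+(st)^{-1/2}\big)I(s)+C\Lambda^{-6}\,t\,s^{1/2}n(s).$$

The coefficient of $I$ has bounded integral over $[t_0,t]$. By (16), $I(t_0)\le C\varepsilon(\Lambda^2)/\Lambda$. Finally, $n(s)\le B\tilde\varepsilon(\Lambda^2)\Lambda^2/s$. Gronwall's lemma now gives (21).

For $t_0\le s\le T$, apply (21) at time $s$, and use $\tilde\varepsilon(\Lambda^2)\le T\tilde\varepsilon(T)/\Lambda^2$ for $\Lambda^2\le T$. This gives

$$\begin{aligned}\int m|w(s)|\min\Big(1,\frac{(z_*)_+^2}T\Big)dy&\le\frac{\sqrt s\,n(s)}T+\frac2T\int_{\sqrt s}^{\sqrt T}\Lambda\int_{z_*>\Lambda}m|w(s)|\,dy\,d\Lambda\\&\le CBs^{-1/2}\tilde\varepsilon(T).\end{aligned} \tag{22}$$

**Step 2: duality.** Let $\varphi\in C_c^\infty(0,\infty)$, extended to an odd function. Let $\Phi$ be the bounded solution of

$$\Phi_s+D\Phi_{zz}=0\quad(0\le s\le T),\qquad\Phi(T,z)=\sqrt T\varphi(z/\sqrt T).$$

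Put $F=\Phi-\Phi_z(0,0)z$. The number $\Phi_z(0,0)$ does not depend on $T$. By scaling and oddness, $F(s,0)=0$, and for $z\ge0$

$$|F_z|\le C_\varphi\min\Big(1,\frac{s+z^2}T\Big),\qquad|F_{zz}|\le\frac{C_\varphi z}T,\qquad|F_{zzz}|+|F_{zzzz}|\le\frac{C_\varphi}T. \tag{23}$$

The function $\widehat F$ vanishes for $z_*\le0$. For $z_*\ge0$, the equation $F_s=-DF_{zz}$, (19), (23) and Lemma 4(d) give

$$|(\mathcal Q-q)\widehat F|\le C_\varphi\Big[\frac sTe^{-\delta z_*}+\frac1T+\frac1s\min\Big(1,\frac{z_*^2}T\Big)\Big],\qquad|\widehat F|\le\frac{C_\varphi(1+z_*)(s+z_*^2)}T.$$

Insert these bounds into (17), and use Lemma 4 and (13). For $4t_0\le s\le T$,

$$\Big|\frac d{ds}\int mw\widehat F\Big|\le C_\varphi\Big[\frac{s^{-1/2}n(s/4)+s^{-5/4}}T+\frac1s\int m|w(s)|\min\Big(1,\frac{(z_*)_+^2}T\Big)\Big]. \tag{24}$$

By (22), the right side is at most $C_\varphi Bs^{-5/4}\tilde\varepsilon(T)$.

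Since $M(\infty)=0$, (20) gives $|M(T)|\le CBT^{-1/4}\tilde\varepsilon(T)$. At time $T$,

$$\widehat F+\Phi_z(0,0)\hat z=\sqrt T\varphi(z/\sqrt T)\mathbf 1_{z>0}+O_\varphi(1).$$

It follows that

$$\int_0^\infty mW(T,\eta)\varphi(\eta)\,d\eta=\int mw(T)\widehat F(T)\,dy+O_\varphi\big(BT^{-1/4}\tilde\varepsilon(T)\big). \tag{25}$$

Fix $S\ge4t_0$. By (23), $|\widehat F(S,\cdot)|\le C_{\varphi,S}\,\Omega_T$. Integrate (24) from $S$ to $T$, and use (16) and (25). We obtain

$$\Big|\int_0^\infty mW(T,\eta)\varphi(\eta)\,d\eta\Big|\le\big(C_{\varphi,S}+C_\varphi BS^{-1/4}\big)\tilde\varepsilon(T)\qquad(T\ge S). \tag{26}$$

**Step 3: closing the estimate.** Fix $0<\eta_1<1$ and $\eta_2>2$. Use Lemma 4(c), and (21) with $\Lambda=\eta_2\sqrt T/2$. For large $T$,

$$n(T)\le\int_{\eta_1}^{\eta_2}m|W(T,\eta)|\,d\eta+C\big(1+B\eta_1+B\eta_2^{-4}\big)\tilde\varepsilon(T).$$

Divide $[\eta_1,\eta_2]$ into finitely many intervals of length at most $\kappa$. In each, choose a smooth bump $\varphi_i\ge0$ with integral $1$. The average $\int mW\varphi_i/\int m\varphi_i$ is a value taken by $W(T,\cdot)$ on that interval. So Lemma 4(e) and (26) give, for $T\ge S$ and $S$ large,

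$$\frac{n(T)}{\tilde\varepsilon(T)}\le C_{\eta_1,\eta_2,\kappa,S}+\Big[C\eta_1+C\eta_2^{-4}+C_{\eta_1,\eta_2}\kappa^{\alpha_0}+C_{\eta_1,\eta_2,\kappa}S^{-1/4}\Big]B.$$

Choose $\eta_1$, $\eta_2$, $\kappa$ and $S$, in this order, so that the bracket is at most $1/2$. For $t_0\le T\le S$, we have $n(T)\le C\le CS\tilde\varepsilon(T)$. Hence $B\le C+B/2$, as required. ∎

By Proposition 6 and Lemma 4(b),

$$\Delta=\beta E\,\big(w/\beta+\zeta Y\big),\qquad|w/\beta|\le C\varepsilon(t)(1+z_+). \tag{27}$$

Since $\beta E\asymp e^{-\lambda z}$ and $y-x$ is bounded, (27) and (11) prove **(i)**.

In the rest of the paper, (24) and (25) may be used with $\tilde\varepsilon=\varepsilon$ and $B\le C$.

## 8. Lower bounds

By monotone convergence,

$$t\varepsilon(t)\to1+\int_0^\infty x^3e^{\lambda x}u_0\,dx.$$

This proves the statements about $\varepsilon$ in (iii) and (iv).

### Proof of (iii)

Fix a large $Z$. By (27) and (11), for $Z\le z\le2Z$ and $t$ large depending on $Z$,

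$$\frac{t\Delta}{\beta E}=-\frac{z^3}{4D}+O(z^2).$$

Here and below, the implied constants do not depend on $Z$.

Suppose that $\sup_{x\ge0}|u(t,x)-U(\tau(t),x)|=o(1/t)$ along a sequence $t\to\infty$. Write $c\tau(t)=X(t)+d(t)$. By (i), the pulsating relation and $U_t>0$, we have $d(t)\to0$. Then (5) gives, for $Z\le z\le2Z$ and large $t$ in the sequence,

$$U(\tau,y)-U(X/c,y)=\beta E\,d(t)\,(\lambda z+O(1)).$$

Comparing the last two displays, we find

$$\lambda t\,d(t)=-\frac{z^2}{4D}\big(1+O(1/Z)\big)$$

at both $z=Z$ and $z=2Z$. This is impossible for large $Z$. ∎

### Proof of (iv)

Now $1/T=o(\varepsilon(T))$.

**Step 1: the sign on the diffusive scale.** In Step 2 of Proposition 6, take $\varphi\ge0$ supported in $(0,\sqrt{3D})$, and fix $S=4t_0$. The heat kernel formula gives

$$\Phi(0,z)=\frac{z\,e^{-z^2/4DT}}{2\sqrt\pi D^{3/2}}\int_0^\infty\eta e^{-\eta^2/4D}\varphi(\eta)\frac{\sinh\theta}\theta\,d\eta,\qquad\theta=\frac{z\eta}{2D\sqrt T}.$$

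On the support of $\varphi$, we have $\sinh\theta/\theta\le e^{\theta^2/6}\le e^{z^2/8DT}$. So for $z\ge0$,

$$F(0,z)\le-\Phi_z(0,0)\,z\,\big(1-e^{-z^2/8DT}\big).$$

By (23), $|F(S,z)-F(0,z)|\le C_\varphi z/T$. Therefore

$$\widehat F(S,y)\le-c_1\Big(\int_0^\infty\eta\varphi\Big)\Omega_T(y)+\frac{C_\varphi(1+y_+)}T, \tag{28}$$

where $c_1$ does not depend on $\varphi$.

Next we show that $\int mv(S)\Omega_T\ge\varepsilon(T)/C$ for large $T$. We have

$$v(S)=e^{SL}v_0-\int_0^Se^{(S-s)L}\big(g(u)v\big)(s)\,ds.$$

By the Gaussian lower bound, the first term contributes at least $\varepsilon(T)/C$. For $s\le S$, (T4) gives $u\le C\min(1,s^{-1/2}e^{-\lambda y})$, and hence $g(u)\Omega_T\le Cs^{-1/2}/T$. By the Gaussian upper bound, the second term contributes $O(1/T)$. This proves the claim.

For fixed $s$, the right side of (24) is $o(\varepsilon(T))$ as $T\to\infty$. Indeed, for every $Z\ge1$,

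$$\min\big(1,(z_*)_+^2/T\big)\le Z^2/T+C_s\Omega_T/Z,$$

and (16) applies. That right side is also at most $C_\varphi s^{-5/4}\varepsilon(T)$. By dominated convergence, its integral over $[S,T]$ is $o(\varepsilon(T))$.

The contribution of $v^{\rm app}$ to $\int mw(S)\widehat F(S)$ is $O(1/T)$. So (25) and (28) give a constant $c_2>0$, independent of $\varphi$, such that

$$\limsup_{T\to\infty}\int_0^\infty m\Big(\frac{W(T,\eta)}{\varepsilon(T)}+c_2\eta\Big)\varphi(\eta)\,d\eta\le0.$$

By Lemma 4(e), the functions $W(T,\cdot)/\varepsilon(T)$ are equicontinuous on compact subsets of $(0,\infty)$. By Lemma 4(b), they are $O(\eta_++T^{-1/2})$. We conclude that

$$W(T,\eta)\le\varepsilon(T)\big(-c_2\eta_++o(1)\big)\qquad\text{uniformly for }\eta\le\sqrt{2D}. \tag{29}$$

**Step 2: transfer to the front.** On $\{T/2\le t\le T,\ z\le\sqrt{DT}\}$, let

$$\tilde w=w+c_2\varepsilon(T)T^{-3/2}z\zeta(z).$$

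By (29), $\tilde w\le o(\varepsilon(T)/T)$. By (7), (12) and Lemma 4(d),

$$(\mathcal P+q)\tilde w\le C\varepsilon(T)T^{-3/2}\big(e^{-\delta z_+}+1/T\big)+CT^{-13/4}.$$

Lemma 3(b) applies with $A_1=C\varepsilon(T)T^{-3/2}$ and $A_2=o(\varepsilon(T)/T)$. For $1\le z\le\sqrt{DT}$, it gives

$$w(T,y)\le\varepsilon(T)T^{-3/2}\big(-c_2z+C+o(1)z\big).$$

Hence, for every large $Z$, there is $t_1$ such that

$$w\le-\varepsilon(t)t^{-3/2}\qquad\text{for }Z\le z\le2Z,\ t\ge t_1.$$

Let $\bar w=Kt^{-5/2}\Pi$. Increase $t_1$, and then take $K$ large. By Lemma 3(a), we have $(\mathcal P+q)\bar w\ge|\mathcal R|$ on $\{z\le2Z,\ t\ge t_1\}$, and $\bar w\ge w$ on the parabolic boundary of this set.

Thus $\bar w-w$ is a nonnegative supersolution there, and it is at least $\varepsilon(t)t^{-3/2}$ on $Z\le z\le2Z$. The weak Harnack inequality gives

$$\bar w-w\ge\varepsilon(t)t^{-3/2}/C_Z\qquad\text{for }|z|\le Z\text{ and large }t.$$

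On this set, $\bar w/\beta$ and $\zeta Y$ are both $O(1/t)=o(\varepsilon(t))$. So (27) proves (iv). ∎

## 9. Behind the front: proof of (ii)

We return to the variable $x$. By (i), there is $c_1>0$ such that $u(t,\cdot)\ge c_1$ on $[X(t),X(t)+l]$ for all large $t$. For large integers $j$, define $t_j$ by $X(t_j)=jl$.

Fix $\epsilon>0$. Compare $u$ with translates of the solution with datum $c_1\mathbf 1_{[0,l]}$. By (H3), there is $T_\epsilon$ such that

$$u\ge p-\epsilon\quad\text{on }[jl,(j+1)l]\quad\text{for }t\ge t_j+T_\epsilon.$$

Since $\dot X\le c$, the condition on $t$ holds whenever $jl\le X(t)-cT_\epsilon$. The remaining bounded range of $x\ge0$ is covered by (H3) directly.

Comparison with the periodic solution with constant datum $\|u_0\|_\infty$ gives $u\le p+\epsilon$ on $\mathbb R$ for large $t$. Thus, for some $Z$ and all large $t$,

$$|u-p|\le\epsilon\quad\text{and}\quad|U(X/c,\cdot)-p|\le\epsilon\qquad\text{on }[0,X(t)-Z]. \tag{30}$$

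Together with (i), this gives $\sup_{x\ge0}|\Delta|\to0$.

Now apply the same argument to the reflected equation, with a nonzero compactly supported datum below $u_0(-x)$. This extends (30) to $[-c't,X(t)-Z]$, for some $c'>0$ independent of $\epsilon$.

Assume (S). Let $\tilde k(\mu)$ and $\tilde\phi_\mu$ be the Floquet data of $A+f_u(x,p)$. The operator $A+f(x,p)/p$ has principal eigenvalue $0$, with eigenfunction $p$. By (H2) and (S), it follows that $\tilde k(0)=-4\kappa$ for some $\kappa>0$. Choose $\mu>0$ with $\tilde k(\mu)\le-3\kappa$ and $\mu c'\le\kappa$.

For small $\epsilon$ and large $t_1$, on the region $\{t\ge t_1,\ -c't\le x\le X(t)-Z\}$ we have

$$\Delta_t-A\Delta-\tilde r\Delta=\frac\gamma c\,U_t(X/c,x)=O(1/t),$$

where $\tilde r$ is bounded and $\tilde r\le f_u(x,p)+\kappa$. Set

$$\bar\Delta=K\varepsilon(t)\tilde\phi_0(x)+Ke^{-\mu(x+c't)}\tilde\phi_\mu(x).$$

Since $\varepsilon'\ge-\varepsilon/t$, for large $t_1$ we have

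$$(\partial_t-A-\tilde r)\bar\Delta\ge K\kappa\,\varepsilon(t)\tilde\phi_0.$$

For large $K$, this dominates the source term. Also $\bar\Delta\ge|\Delta|$ on the parabolic boundary of the region, where (i) is used at $x=X(t)-Z$. Hence $|\Delta|\le\bar\Delta$ throughout the region.

This gives $|\Delta|\le C\varepsilon(t)$ on $[0,X(t)-Z]$, and (i) covers $x\ge X(t)-Z$. The proof of the theorem is complete. ∎
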